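\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\RE}{R_{\mathrm{EF}}}
\newcommand{\RP}{R_{\mathrm{PROP}}}
\newcommand{\val}{\mathrm{val}}

\title{Weight monotonicity, and fairness up to one good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A rule for allocating indivisible goods is weight monotone if raising the entitlement of one agent, while keeping the ratios among the other entitlements, never lowers the value that she receives. Chakraborty, Schmidt-Kraepelin and Suksompong (2021) showed that the standard picking sequences violate this property already for three agents with additive valuations. They left open whether it is compatible with weighted envy freeness up to one good (WEF1).

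We show that it is, for any number of agents with additive valuations. Our rule is also fractionally Pareto optimal, and it is monotone in a stronger sense: the agent whose entitlement rises keeps every good that she had. A variant has the same properties with weighted proportionality up to one good in place of WEF1. The construction is in line with Feige's observation that monotonicity comes from requirements that depend only on the agent's own valuation and entitlement.

If the other entitlements may decrease at different rates, exact monotonicity is impossible, as the combination of WEF1 and fractional Pareto optimality suffers from the inversion paradox. Under our WEF1 rule, such a change costs the agent at most the value of one of her goods. The same bound holds when goods are added or other agents leave.
\end{abstract}

\section{Introduction}

We study the division of a set $\items$ of $m$ indivisible goods among a set $\agents$ of $n$ agents, without payments. An allocation $A=(A_1,\ldots,A_n)$ is a partition of $\items$, in which agent $i$ receives the bundle $A_i$. Agent $i$ has an entitlement $b_i>0$ and an additive valuation $v_i$ with nonnegative values. We assume that $v_i(\items)>0$, since an agent who values nothing can be left out. Only the ratios among entitlements will matter, so we do not insist that they sum to~1. A {\em selection rule} is a function that maps every instance to an allocation.

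As an example, suppose that three partners close their gallery and divide its paintings. Their entitlements are the sums that they invested, and they have agreed on a selection rule. After the rule has been applied, one partner finds the receipt for an investment that the books had missed. She would expect that presenting it can only help her. If the partners take turns choosing paintings, in an order given by one of the traditional apportionment methods, she may be wrong: her turns come earlier, this changes what the others choose, and she may end up with less value. If instead they maximize the weighted Nash social welfare, she can safely present the receipt, but the allocation may violate the usual fairness guarantees for indivisible goods. Both facts are from~\cite{CSS21}. We show that the partners need not choose between these two defects.

\subsection{Fairness and efficiency notions}

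We consider two fairness notions, one comparison based~\cite{CISZ21} and one derived from the proportional share~\cite{AMS20}.

\begin{definition}
\label{def:fair}
An allocation $A$ is {\em weighted envy free up to one good} (WEF1) if for every two agents $i,j$ with $A_j\neq\emptyset$ there is a good $e\in A_j$ such that
$$\frac{v_i(A_i)}{b_i}\ge \frac{v_i(A_j\setminus\{e\})}{b_j}.$$
It is {\em weighted proportional up to one good} (WPROP1) if for every agent $i$ there is a good $e$ such that $v_i(A_i\cup\{e\})\ge \frac{b_i}{\sum_j b_j}\, v_i(\items)$.
\end{definition}

Each notion can be satisfied in every instance, but in some instances no allocation satisfies both~\cite{CISZ21}. Hence each needs a rule of its own.

An allocation is {\em fractionally Pareto optimal} (fPO) if no allocation, even one that splits goods, gives every agent at least as much value and some agent more. This implies Pareto optimality (PO). We use the standard characterization, a consequence of linear programming duality: $A$ is fPO if and only if there are multipliers $\alpha_1,\ldots,\alpha_n>0$ such that
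\begin{equation}
\label{eq:fpo}
\alpha_i v_i(e)\ge \alpha_j v_j(e)\qquad\text{for all agents $i,j$ and all } e\in A_i .
\end{equation}
A rule is said to have one of these properties if all its outputs do.

\subsection{Monotonicity}

The first part of the next definition is from~\cite{CSS21}.

\begin{definition}
\label{def:weight}
Consider two instances that differ only in the entitlement of one agent $i$, which is $b_i$ in the first and $b'_i>b_i$ in the second. Let $A$ and $A'$ be the respective outputs of a rule. The rule is {\em weight monotone} if always $v_i(A_i)\le v_i(A'_i)$. It is {\em weight monotone by inclusion} if always $A_i\subseteq A'_i$.
\end{definition}

If entitlements are normalized to sum to~1, then in this definition all other entitlements shrink by a common factor. Feige~\cite{Fei23} allows them to shrink arbitrarily. For normalized vectors, write $b'>_i b$ if $b'_i>b_i$ and $b'_j\le b_j$ for all $j\ne i$. A rule is {\em globally monotone} if agent $i$ never loses value in such a change. A fairness notion suffers from the {\em inversion paradox} if there is such a change in which both instances have acceptable allocations, and agent $i$ loses value whichever of them are selected.

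A rule is {\em resource monotone} if no agent loses value when a good is added, and {\em population monotone} if no remaining agent loses value when an agent leaves.

\subsection{Our results}

None of the rules classified in~\cite{CSS21} combines weight monotonicity with WEF1 or with WPROP1, and that work left the existence of such rules open. Our main result provides both.

\begin{theorem}
\label{thm:main}
For any number of agents with additive valuations and arbitrary entitlements, there are selection rules $\RE$ and $\RP$ with the following properties.
\begin{enumerate}
\item $\RE$ is WEF1, and $\RP$ is WPROP1.
\item Both are fPO.
\item Both are weight monotone by inclusion.
\item Their outputs do not change if all entitlements are scaled by a common positive factor, or if a valuation is scaled by a positive factor.
\end{enumerate}
\end{theorem}

In this theorem, weight monotonicity of $\RE$ cannot be replaced by global monotonicity. The combination of WEF1 and fPO suffers from the inversion paradox, already with three agents and four goods (Proposition~\ref{pro:inversion}). However, $\RE$ is globally monotone, resource monotone and population monotone up to one good.

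\begin{theorem}
\label{thm:oneGood}
Suppose that an instance is changed by any combination of adding goods, removing agents other than $i$, and replacing $b$ by $b'$, where $b'_j/b_j\le b'_i/b_i$ for every remaining agent $j$. Let $A$ and $A'$ be the outputs of $\RE$ before and after the change. If $A_i\ne\emptyset$, then $v_i(A'_i)\ge v_i(A_i\setminus\{e\})$ for some $e\in A_i$.
\end{theorem}

Both rules can be computed in polynomial time given an oracle for mean payoff games (Proposition~\ref{pro:compute}). Recent preprints solve these games in quasipolynomial time~\cite{OAI26} and in polynomial time~\cite{ESP26}, and these bounds carry over to our rules. Nothing else in this paper depends on those preprints.

Table~\ref{tab:summary} compares our rules with earlier ones.

\begin{table}[hbt!]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
Rule & WEF1 & WPROP1 & efficiency & weight monotone\\
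\hline\hline
Adams sequence & yes & no & not PO & no\\
Jefferson sequence & no & yes & not PO & no\\
\hline
MWNSW & no & no & PO & yes\\
\hline
$\RE$ & yes & no & fPO & yes, by inclusion\\
$\RP$ & no & yes & fPO & yes, by inclusion\\
\hline
\end{tabular}
\caption{Rules for additive valuations. MWNSW stands for maximum weighted Nash social welfare. The fairness and monotonicity entries in the first three rows are from~\cite{CISZ21,CSS21}.}
\label{tab:summary}
\end{table}

\subsection{Proper shares and levels}

Our construction has a parallel in a finding of~\cite{Fei23}. A share is {\em proper} if it depends only on the valuation and the entitlement of the agent herself. Fairness notions based on proper shares avoid the inversion paradox, because when an agent gains entitlement, hers is the only requirement that becomes harder to meet. For a homogeneous divisible good, Feige turns this into a monotone rule, which begins by giving each agent the least amount that meets her requirement.

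There are two obstacles in our setting. WEF1 compares agents with each other, so it is not given by a proper share. Also, among bundles of indivisible goods there is no least one that meets a requirement. We handle both by giving each agent a number, her {\em level}, which is roughly the logarithm of her multiplier in~\eqref{eq:fpo}. The levels determine the allocation. The requirement of agent $i$ is roughly $\alpha_i v_i(A_i)\ge b_i$, and it involves no other agent's valuation or entitlement. There is a least vector of levels that meets all requirements, and we select the allocation that it determines.

Minimality gives both properties that we want. It gives fairness, because an agent who exceeds her requirement by more than one good could lower her level. It gives monotonicity, because when the requirement of one agent is raised, no level rises by more than hers, and so she loses no good.

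\subsection{Related work}

Weighted fair division of indivisible goods is surveyed in~\cite{Suk25}. The work closest to ours is~\cite{CSS21}. It proves that picking sequences based on divisor methods are resource monotone and population monotone, and are weight monotone for two agents. For three agents, all five traditional divisor methods fail weight monotonicity. It also proves that MWNSW is weight monotone. MWNSW satisfies only a weakened form of WEF1~\cite{CISZ21}, and it suffers from the inversion paradox~\cite{Fei23}. Monotonicity of Nash welfare and related rules is studied in~\cite{SS19} for divisible goods, and in~\cite{ST23} for matroid rank valuations.

Without monotonicity, fairness and efficiency are known to be compatible. Barman, Krishnamurthy and Vaish~\cite{BKV18} treat equal entitlements, by finding prices under which the spending of the agents is balanced up to one good. This approach is extended to WEF1 in~\cite{CISZ21}, and it underlies the polynomial time algorithm of~\cite{Mah24} for a fixed number of agents. For proportionality up to one good together with fPO, see~\cite{BK19,AMS20}. Our certificate of fairness (Proposition~\ref{pro:certificate}) is of the kind used in these works, and rounding values on a logarithmic scale also appears in~\cite{BKV18}. What we add is a canonical choice of certificate, which moves monotonically with the entitlements. The difference between our two rules parallels that between the apportionment methods of Adams and Jefferson~\cite{BY01}.

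Several of our tools are classical. The existence of least levels is an instance of Tarski's argument~\cite{Tar55}, and resembles the existence of minimum prices in multi-item auctions~\cite{DGS86}. Proposition~\ref{pro:inclusion} is a discrete relative of the Hicksian law for gross substitutes, by which the good whose demand increases has the largest relative rise in price (see~\cite{Mor64}). Ties are broken by lexicographic perturbation.

\subsection{Outline}

Section~\ref{sec:levels} develops the properties of least levels in an abstract setting. Section~\ref{sec:rules} defines the two rules. Section~\ref{sec:fair} proves that they are fair and efficient, and Section~\ref{sec:monotone} treats their monotonicity. Section~\ref{sec:discussion} lists questions that remain open. Computation is deferred to Appendix~\ref{sec:compute}.

\section{Least sufficient levels}
\label{sec:levels}

\begin{definition}
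A {\em level system} specifies which agents are {\em interested} in which goods, an integer {\em score} $c_{ie}$ whenever $i$ is interested in $e$, and for each agent a {\em requirement} $r_i:2^{\items}\to\mathbb{Z}$ such that $r_i(S)\ge r_i(T)$ whenever $S\subseteq T$.

Given levels $a\in\mathbb{Z}^n$, agent $i$ {\em bids} $a_i+c_{ie}$ on every good $e$ in which she is interested. She {\em wins} $e$ if her bid is strictly higher than all other bids on $e$. The set of goods that she wins is $D_i(a)$. She is {\em content} if $a_i\ge r_i(D_i(a))$. The vector $a$ is {\em sufficient} if all agents are content.
\end{definition}

The sets $D_i(a)$ are disjoint. They do not change if the same number is added to all levels. More generally,
\begin{equation}
\label{eq:keep}
\text{if $a'_i-a_i\ge a'_j-a_j$ for all $j$, then } D_i(a)\subseteq D_i(a').
\end{equation}
In particular, a content agent remains content when other agents lower their levels. Inequalities between vectors are meant coordinatewise.

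\begin{proposition}
\label{pro:least}
Every level system has a least sufficient vector $a$. It satisfies $r_i(\items)\le a_i\le r_i(\emptyset)$ for all $i$.
\end{proposition}

\begin{proof}
The vector $(r_i(\emptyset))_i$ is sufficient, and every sufficient vector is at least $(r_i(\items))_i$. Hence some sufficient vector has the smallest sum of coordinates. To see that it is least, it suffices to show that the coordinatewise minimum of two sufficient vectors is sufficient. In that minimum, agent $i$ has the same level as in one of the two vectors, and no other level is higher than in that vector. So she is content.
\end{proof}

The next proposition is the source of weight monotonicity.

\begin{proposition}
\label{pro:inclusion}
Consider two level systems that differ only in the requirement of agent $i$, with $r'_i(S)\ge r_i(S)$ for all $S$. Their least sufficient vectors $a$ and $a'$ satisfy $D_i(a)\subseteq D_i(a')$.
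\end{proposition}

\begin{proof}
The vector $a'$ is sufficient also in the first system, so $a\le a'$. Let $d=\max_j(a'_j-a_j)$, and let $L$ be the set of agents who attain this maximum. By~\eqref{eq:keep}, it suffices to show that $i\in L$.

Suppose that $i\notin L$. Then $d\ge1$. Obtain $a''$ from $a'$ by lowering the level of every agent in $L$ by~1. We claim that $a''$ is sufficient in the second system, which contradicts the choice of $a'$.

Agents outside $L$ remain content, as only levels of other agents were lowered. Consider $j\in L$. We have $a''_j-a_j=d-1\ge a''_k-a_k$ for every $k$, and so $D_j(a)\subseteq D_j(a'')$ by~\eqref{eq:keep}. Therefore
$$a''_j\ge a_j\ge r_j(D_j(a))\ge r_j(D_j(a'')).$$
Since $j\ne i$, her requirement is the same in both systems, and she is content.
\end{proof}

We next describe what prevents the least levels from being lower.

\begin{proposition}
\label{pro:forest}
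Let $a$ be the least sufficient vector, and call $i$ a {\em root} if $a_i=r_i(D_i(a))$. One can assign to every agent $i$ who is not a root a {\em parent} $p(i)$ and a good $g_i\in D_i(a)$, such that the bid of $i$ on $g_i$ exceeds the bid of $p(i)$ on $g_i$ by exactly~1, and following parents from any agent leads to a root.
\end{proposition}

\begin{proof}
Start with the set $T$ of all roots. As long as some agent $i\notin T$ wins a good by a margin of exactly~1 over some agent $j\in T$, let $g_i$ be this good, set $p(i)=j$, and add $i$ to $T$.

Suppose that the process stops with $T\ne\agents$, and lower all levels outside $T$ by~1. Agents in $T$ remain content. An agent outside $T$ still wins all her goods, since her margins over agents in $T$ were at least~2, and her other margins are unchanged. As she is not a root, she too remains content. This contradicts the minimality of $a$.
\end{proof}

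\begin{definition}
A {\em chain} from agent $i$, of length $s\ge0$, is a sequence
$$\gamma=(i_0,e_1,i_1,\ldots,e_s,i_s;\,S)$$
of distinct agents $i_0=i,i_1,\ldots,i_s$, distinct goods $e_1,\ldots,e_s$, and a set $S\subseteq\items$, in which both $i_{t-1}$ and $i_t$ are interested in $e_t$. Its value is
$$\val(\gamma)=r_{i_s}(S)+\sum_{t=1}^s\left(c_{i_te_t}-c_{i_{t-1}e_t}+1\right).$$
A {\em comparison} is an expression of one of two kinds.
\begin{itemize}
\item A {\em level comparison} is $\val(\gamma)-\val(\gamma')$, where $\gamma$ and $\gamma'$ are chains from the same agent.
\item A {\em bid comparison} is $\val(\gamma)+c_{ie}-\val(\gamma')-c_{je}$, where $\gamma$ is from $i$, $\gamma'$ is from $j\ne i$, and both agents are interested in $e$.
\end{itemize}
\end{definition}

In Proposition~\ref{pro:forest}, follow parents from $i$ to a root $k$, through the goods $g_i,g_{p(i)},\ldots$, and take $S=D_k(a)$. These goods are distinct because they are won by different agents. We obtain a chain $\gamma_i$ from $i$ with
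\begin{equation}
\label{eq:chain}
a_i=\val(\gamma_i).
\end{equation}

\begin{proposition}
\label{pro:signs}
Suppose that two level systems have the same agents, goods and interests, and that every comparison has the same sign (negative, zero or positive) in both. Then every agent wins the same goods at the two least sufficient vectors.
\end{proposition}

\begin{proof}
We use primes for the second system. Let $a,a'$ be the least sufficient vectors, with chains $\gamma_i,\gamma'_i$ as in~\eqref{eq:chain}. Define $\bar a_i=\val'(\gamma_i)$. The bid comparisons among the chains $\gamma_i$ show that $D'_i(\bar a)=D_i(a)$ for all $i$. The level comparison of $\gamma_i$ with the chain $(i;D_i(a))$ of length~0 then shows that $i$ is content at $\bar a$ in the second system. Hence $a'\le\bar a$, that is, $\val'(\gamma'_i)\le\val'(\gamma_i)$.

By symmetry $\val(\gamma_i)\le\val(\gamma'_i)$, and since signs agree, $\val'(\gamma_i)\le\val'(\gamma'_i)$. Thus $a'=\bar a$, and $D'_i(a')=D_i(a)$.
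\end{proof}

\section{The two selection rules}
\label{sec:rules}

We now associate a level system with an allocation instance. Agent $i$ is interested in $e$ if $v_i(e)>0$. The two rules differ only in a function $\phi_i$, by which agent $i$ measures her bundle:
$$
\phi_i(S)=
\begin{cases}
\max\{v_i(S),\ \varepsilon\, v_i(\items)\} & \text{for } \RE,\\[2pt]
\max_{e\in\items} v_i(S\cup\{e\}) & \text{for } \RP.
\end{cases}
$$
Here $\varepsilon>0$ is a small parameter. In both cases $\phi_i$ is positive, and nondecreasing with respect to inclusion.

\subsection{Scores and requirements}

An {\em edge} is either a pair $ie$ with $v_i(e)>0$, or a pair $i*$, where $i$ is an agent and $*$ is a new symbol. Agents and goods are ordered by their names, and edges are ordered lexicographically, with $*$ preceding all goods. This order serves to break ties.

Besides $\varepsilon$, the level system has three parameters: a precision $K>0$, an integer valued function $\ell$ satisfying $|\ell(z)-K\ln z|\le1$, and an integer $\pi_f$ for every edge $f$. We set
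\begin{equation}
\label{eq:system}
c_{ie}=\ell(v_i(e))+\pi_{ie},\qquad r_i(S)=\ell(b_i)-\ell(\phi_i(S))+\pi_{i*}.
\end{equation}

For a chain $\gamma=(i_0,e_1,\ldots,e_s,i_s;S)$, define
$$\mu(\gamma)=\frac{b_{i_s}}{\phi_{i_s}(S)}\prod_{t=1}^s\frac{v_{i_t}(e_t)}{v_{i_{t-1}}(e_t)}.$$
Let $x(\gamma)$ be the vector, indexed by edges, that equals $-1$ on the edges $i_{t-1}e_t$, equals $1$ on the edges $i_te_t$ and on $i_s*$, and equals $0$ elsewhere. With every comparison we associate a {\em ratio} $\rho$ and a {\em vector} $x$. For a level comparison they are
$$\rho=\frac{\mu(\gamma)}{\mu(\gamma')},\qquad x=x(\gamma)-x(\gamma'),$$
and for a bid comparison they are
$$\rho=\frac{\mu(\gamma)\,v_i(e)}{\mu(\gamma')\,v_j(e)},\qquad x=x(\gamma)+\mathbf{1}_{ie}-x(\gamma')-\mathbf{1}_{je},$$
where $\mathbf{1}_f$ is the unit vector of the edge $f$. The entries of $x$ are integers between $-3$ and $3$.

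The value of a chain of length $s$ differs from $K\ln\mu(\gamma)+x(\gamma)\cdot\pi$ by at most $2+3s\le 3n-1$. A score $c_{ie}$ differs from $K\ln v_i(e)+\pi_{ie}$ by at most~1. Hence every comparison $X$ satisfies
\begin{equation}
\label{eq:error}
|X-K\ln\rho-x\cdot\pi|\le 6n .
\end{equation}

\begin{definition}
\label{def:valid}
The parameters are {\em valid} for the instance if the following hold.
\begin{enumerate}
\item $\varepsilon\, v_i(\items)\,b_j/b_i<v_i(e)$ for all agents $i,j$ (including $j=i$) and all goods $e$ with $v_i(e)>0$.
\item For every comparison, the sign of $\ln\rho$ stays the same if $\varepsilon$ is replaced by any smaller positive number.
\item Every $\pi_f$ is at least $32n$, and at least $5\pi_{f'}$ for every earlier edge $f'$.
\item $K|\ln\rho|\ge5\Pi$ for every comparison with $\rho\ne1$, where $\Pi=\sum_f\pi_f$.
\end{enumerate}
\end{definition}

Under condition~1, the function $\phi_i$ of $\RE$ equals $v_i(S)$ if $v_i(S)>0$, and equals $\varepsilon v_i(\items)$ otherwise. So for either rule, every ratio has the form $\rho_0\varepsilon^k$, where $\rho_0>0$ and $k\in\{-1,0,1\}$ do not depend on $\varepsilon$. There are finitely many comparisons. Therefore conditions~1 and~2 hold for all small enough $\varepsilon$, and given $\varepsilon$ and $\pi$, condition~4 holds for all large enough $K$.

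\begin{proposition}
\label{pro:separation}
Under valid parameters, let $X$ be a comparison with ratio $\rho$ and vector $x$, formed from chains of lengths $s$ and $s'$.
\begin{enumerate}
\item If $\rho\ne1$, then $X$ has the sign of $\ln\rho$, and $|X|\ge2$.
\item If $\rho=1$ and $x\ne0$, then $X$ has the sign of the last nonzero entry of $x$, and $|X|\ge2$.
\item If $\rho=1$ and $x=0$, then $X=s-s'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:error}, $|X-K\ln\rho|\le3\Pi+6n\le4\Pi$. Together with condition~4, this proves the first item.

For the second, let $f$ be the last edge with $x_f\ne0$. The earlier edges contribute to $x\cdot\pi$ at most $3\pi_f(\frac15+\frac1{25}+\cdots)=\frac34\pi_f$ in absolute value. So $x\cdot\pi$ has the sign of $x_f$, and $|x\cdot\pi|\ge\pi_f/4\ge8n$. Now apply~\eqref{eq:error}.

For the third, $x=0$ implies that both chains end at the same agent $k$, that all scores cancel in $X$, and that all factors $v_i(e)$ cancel in $\rho$. If $S$ and $S'$ are the sets of the two chains, we are left with $\rho=\phi_k(S')/\phi_k(S)$ and $X=r_k(S)-r_k(S')+s-s'$. As $\rho=1$, we have $r_k(S)=r_k(S')$.
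\end{proof}

Applied to the chains $(i;S)$ and $(i;T)$ with $S\subseteq T$, the proposition gives $r_i(S)\ge r_i(T)$. Thus~\eqref{eq:system} is indeed a level system.

\subsection{The selected allocation}

\begin{definition}
\label{def:rules}
The rules $\RE$ and $\RP$ choose valid parameters, find the least sufficient vector $a$ of the level system~\eqref{eq:system}, and give agent $i$ the bundle $A_i=D_i(a)$. Goods in which no agent is interested are added to the bundle of the first agent.
\end{definition}

Goods in which no agent is interested affect no values, and their allocation does not depend on the entitlements. We ignore them from now on. That every other good is won by some agent is shown in Proposition~\ref{pro:tight}.

\begin{proposition}
\label{pro:wellDefined}
The bundles in Definition~\ref{def:rules} do not depend on the choice of valid parameters. They do not change if all entitlements are scaled by a common positive factor, or if a valuation is scaled by a positive factor.
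\end{proposition}

\begin{proof}
By condition~2 and Proposition~\ref{pro:separation}, the sign of a comparison is determined by its vector, the lengths of its chains, and the sign of $\ln\rho$ for small $\varepsilon$. None of these depends on the parameters, so Proposition~\ref{pro:signs} applies.

It also applies to scaling, because scaling changes no ratio. Multiplying all entitlements by $\lambda$ multiplies every $\mu(\gamma)$ by $\lambda$. Multiplying $v_i$ by $\lambda$ divides $\mu(\gamma)$ by $\lambda$ for chains from $i$, and leaves it unchanged for all other chains. In both cases the factors cancel in $\rho$.
\end{proof}

\section{Fairness and efficiency}
\label{sec:fair}

Fix an instance and valid parameters. Let $a$ be the least sufficient vector and $A_i=D_i(a)$, with parents $p(i)$, goods $g_i$ and chains $\gamma_i$ as in Section~\ref{sec:levels}. The perturbation $\pi$ ensures that an agent who lowers her level by~1 loses at most one good. This yields the following.

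\begin{proposition}
\label{pro:tight}
Every good in which some agent is interested is won. Moreover, if $A_i\ne\emptyset$, then $a_i\le r_i(A_i\setminus\{e\})$ for some $e\in A_i$.
\end{proposition}

\begin{proof}
Suppose that the bids of two agents $i\ne j$ on a good $e$ differ by at most~1. We claim that
\begin{equation}
\label{eq:near}
e=g_k\ \text{ and }\ \{i,j\}=\{k,p(k)\}\quad\text{for some agent } k.
\end{equation}
By~\eqref{eq:chain}, the difference between the bids is a bid comparison formed from $\gamma_i$ and $\gamma_j$. By Proposition~\ref{pro:separation}, its vector $x(\gamma_i)+\mathbf{1}_{ie}-x(\gamma_j)-\mathbf{1}_{je}$ is zero. So each of the edges $ie$ and $je$ occurs in $\gamma_i$ or in $\gamma_j$. Every edge of these chains that involves a good has the form $kg_k$ or $p(k)g_k$. Since the goods $g_k$ are distinct, \eqref{eq:near} follows.

In~\eqref{eq:near} the two bids differ by exactly~1. Hence no two bids on the same good are equal, which proves the first statement.

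For the second statement, if $i$ is a root then $a_i=r_i(A_i)\le r_i(A_i\setminus\{e\})$ for every $e\in A_i$. Suppose that $i$ is not a root. If she wins a good by a margin of~1, then by~\eqref{eq:near} this good is some $g_k$, and $k=i$ because $g_k$ is won by $k$. So after lowering only her own level by~1, she still wins all of $A_i\setminus\{g_i\}$. The other agents remain content, and therefore she does not, by the minimality of $a$. This gives $a_i-1<r_i(A_i\setminus\{g_i\})$, and both sides are integers.
\end{proof}

Although the level system is rounded and perturbed, it yields exact inequalities for the original instance.

\begin{proposition}
\label{pro:certificate}
The multipliers $\alpha_i=\mu(\gamma_i)>0$ satisfy~\eqref{eq:fpo}. In addition, for every agent $i$,
\begin{align}
\alpha_i\,\phi_i(A_i)&\ge b_i, \label{eq:lower}\\
\alpha_i\,\phi_i(A_i\setminus\{e\})&\le b_i\quad\text{for some $e\in A_i$, if $A_i\ne\emptyset$.} \label{eq:upper}
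\end{align}
\end{proposition}

\begin{proof}
By the first item of Proposition~\ref{pro:separation}, a nonnegative comparison has ratio at least~1. We use this three times.

If $e\in A_i$ and $j\ne i$ is interested in $e$, then $\val(\gamma_i)+c_{ie}-\val(\gamma_j)-c_{je}>0$, and so $\alpha_iv_i(e)\ge\alpha_jv_j(e)$. If $j$ is not interested in $e$, this inequality is trivial. This proves~\eqref{eq:fpo}.

The chain $(i;S)$ has value $r_i(S)$, and $\mu(i;S)=b_i/\phi_i(S)$. Thus $\val(\gamma_i)\ge r_i(A_i)$ gives~\eqref{eq:lower}. Likewise, the inequality $r_i(A_i\setminus\{e\})\ge\val(\gamma_i)$ of Proposition~\ref{pro:tight} gives~\eqref{eq:upper}.
\end{proof}

\begin{proposition}
\label{pro:fair}
Both rules are fPO. The rule $\RE$ is WEF1, and the rule $\RP$ is WPROP1.
\end{proposition}

\begin{proof}
Both rules are fPO by~\eqref{eq:fpo}.

For $\RE$, consider agents $i,j$ with $A_j\ne\emptyset$. Let $S=A_j\setminus\{e\}$, where $e$ is given by~\eqref{eq:upper} for agent $j$. By~\eqref{eq:fpo},
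$$\alpha_iv_i(S)\le\alpha_jv_j(S)\le\alpha_j\phi_j(S)\le b_j.$$
Together with~\eqref{eq:lower}, this gives $v_i(S)\le\frac{b_j}{b_i}\phi_i(A_i)$. If $v_i(A_i)>0$, then $\phi_i(A_i)=v_i(A_i)$, and this is the WEF1 inequality. Otherwise $\phi_i(A_i)=\varepsilon v_i(\items)$. Then condition~1 shows that $v_i(S)$ is smaller than every positive value of a good for agent $i$. Hence $v_i(S)=0$, and the WEF1 inequality holds again.

For $\RP$, we have $\phi_j(A_j\setminus\{e\})\ge v_j(A_j)$ for every $e\in A_j$. So~\eqref{eq:upper} gives $\alpha_jv_j(A_j)\le b_j$, which holds also when $A_j=\emptyset$. By~\eqref{eq:fpo},
$$\alpha_iv_i(\items)\le\sum_j\alpha_jv_j(A_j)\le\sum_jb_j.$$
Now~\eqref{eq:lower} gives $\max_e v_i(A_i\cup\{e\})\ge b_i/\alpha_i\ge \frac{b_i}{\sum_jb_j}v_i(\items)$.
\end{proof}

\section{Monotonicity}
\label{sec:monotone}

By Proposition~\ref{pro:wellDefined}, when comparing two instances we may use the same parameters for both, provided that they are valid for both. In this section we take $\ell(z)=\lfloor K\ln z\rfloor$, which is nondecreasing.

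\subsection{Raising one entitlement}

\begin{proposition}
\label{pro:weight}
Both rules are weight monotone by inclusion.
\end{proposition}

\begin{proof}
Suppose that $b'_i>b_i$ and that nothing else changes. Fix $\pi$ satisfying condition~3, take $\varepsilon$ small enough for both instances, and then take $K$ large enough for both. By~\eqref{eq:system}, the two level systems differ only in the requirement of agent $i$, which rises by $\ell(b'_i)-\ell(b_i)\ge0$. Proposition~\ref{pro:inclusion} gives $A_i\subseteq A'_i$.
\end{proof}

Propositions~\ref{pro:wellDefined}, \ref{pro:fair} and~\ref{pro:weight} together prove Theorem~\ref{thm:main}.

\subsection{Other changes to the instance}

\begin{proposition}
\label{pro:inversion}
The combination of WEF1 and fPO suffers from the inversion paradox. Consequently, no rule that is WEF1 and fPO is globally monotone.
\end{proposition}

\begin{proof}
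Take the valuations in Table~\ref{tab:inversion}, and the entitlements $b=(0.58,0.4,0.02)$ and $b'=(0.3,0.4,0.3)$. Note that $b'>_3b$. By Theorem~\ref{thm:main}, both instances have allocations that are WEF1 and fPO.

\begin{table}[hbt!]
\centering
\begin{tabular}{c|cccc}
 & $e_1$ & $e_2$ & $e_3$ & $e_4$\\
\hline
$v_1$ & 12 & 12 & 10 & 10\\
\hline
$v_2$ & 10 & 10 & 12 & 12\\
\hline
$v_3$ & 10 & 10 & 11 & 11\\
\end{tabular}
\caption{Inversion paradox for WEF1 together with fPO.}
\label{tab:inversion}
\end{table}

Some agent receives at least two goods and all values are positive, so WEF1 allows no empty bundle. Thus one agent $j$ receives two goods, and the others receive one each. Let $h$ be the agent with the highest entitlement. If $j\ne h$, then $b_h/b_j\ge\frac43$ in both instances, so $12/b_h<10/b_j$ and WEF1 is violated. Hence the bundle sizes are $(2,1,1)$ under $b$, and $(1,2,1)$ under $b'$.

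Multiplying~\eqref{eq:fpo} over the goods shows that an fPO allocation maximizes $\prod_i\prod_{e\in A_i}v_i(e)$ among the allocations with the same bundle sizes. For sizes $(2,1,1)$ the maximum is $12^3\cdot11$. It is attained by $(\{e_1,e_2\},\{e_3\},\{e_4\})$, and attaining it requires that agent~3 gets value~11. For sizes $(1,2,1)$, the allocation $(\{e_1\},\{e_3,e_4\},\{e_2\})$ has product $12^3\cdot10$. If agent~3 gets value~11, then agent~2 gets a good that she values at~10, and the product is at most $12^2\cdot11\cdot10$, which is smaller.

So agent~3 must get value~11 under $b$, and value~10 under $b'$.
\end{proof}

Under $\RE$, the loss in any such inversion is limited to one good.

\begin{proof}[Proof of Theorem~\ref{thm:oneGood}]
We use primes for the instance after the change. By Proposition~\ref{pro:wellDefined} we may scale $b'$ so that $b'_i=b_i$. Then $b'_j\le b_j$ for every remaining agent $j$. Choose $\pi$ on the union of the two sets of edges so that it satisfies condition~3, with $n$ the original number of agents. Its restriction to either instance satisfies this condition as well. Fix $\varepsilon$ small enough for both instances, and let $K$ be large enough for both.

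Let $a$ and $a'$ be the least sufficient vectors. Suppose that in the new instance every remaining agent $j$ uses her old level $a_j$. Bids on old goods are as before, except that some have been withdrawn. So $j$ wins a set $S\supseteq A_j$. We have $\phi'_j(S)\ge\phi_j(A_j)$ and $b'_j\le b_j$, and hence $r'_j(S)\le r_j(A_j)\le a_j$. The old levels are therefore sufficient in the new instance, and in particular $a'_i\le a_i$.

Let $e$ be a most valuable good in $A_i$ according to $v_i$. Among the goods of $A_i$, it maximizes $r_i(A_i\setminus\{e\})$. By Proposition~\ref{pro:tight},
$$r'_i(A'_i)\le a'_i\le a_i\le r_i(A_i\setminus\{e\}).$$
As $b'_i=b_i$, this says that $\lfloor K\ln\phi'_i(A'_i)\rfloor\ge\lfloor K\ln\phi_i(A_i\setminus\{e\})\rfloor$. The bundles do not depend on $K$, and $K$ can be arbitrarily large. Hence
$$\phi'_i(A'_i)\ge\phi_i(A_i\setminus\{e\})\ge v_i(A_i\setminus\{e\}).$$
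If $v_i(A'_i)>0$, the left hand side is $v_i(A'_i)$ and we are done. Otherwise, by condition~1 it is smaller than every positive value of a good for agent $i$, and so $v_i(A_i\setminus\{e\})=0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The failures of weight monotonicity found in~\cite{CSS21} are due to the rules examined there. Neither WEF1 nor WPROP1 forces them, even together with fractional Pareto optimality. For efficient WEF1 allocations, what matters is how the other entitlements change. If they keep their ratios, the agent who gains entitlement can keep her entire bundle. If they do not, she may have to lose value, but the loss can be kept within one good.

Proposition~\ref{pro:inversion} relies on efficiency, and we do not know whether this is necessary.

\begin{question}
Is there a globally monotone WEF1 rule for additive valuations, when no efficiency is required?
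\end{question}

Our rule $\RE$ is exactly weight monotone, but we prove resource monotonicity and population monotonicity only up to one good. The Adams sequence satisfies the latter two exactly, and fails the first. So the following question, in the direction proposed in~\cite{CSS21}, is not settled here.

\begin{question}
Is there a WEF1 rule that satisfies weight monotonicity, resource monotonicity and population monotonicity, all exactly?
\end{question}

Finally, our argument uses the fact that a higher multiplier brings an agent a larger bundle, so that $\alpha_iv_i(A_i)$ increases with $\alpha_i$. For chores the two factors move in opposite directions, and the proof of Proposition~\ref{pro:least} does not carry over.

\appendix

\section{Computing the rules}
\label{sec:compute}

We use the following known result~\cite{MSS04,BNR08,AM09}. Consider a finite system of constraints of the form $z\ge\min(z',z'')+c$, where $z,z',z''$ are variables (not necessarily distinct) and $c$ is an integer given in binary. Deciding whether it has an integer solution is polynomial time equivalent to deciding the winner of a mean payoff game. After negating the variables, this is the {\em max-atom problem}.

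We also use the fact that monotone weighted threshold functions have monotone circuits of polynomial size, due to Beimel and Weinreb~\cite{BW06}. As we need to construct these circuits efficiently, we include a proof.

\begin{proposition}
\label{pro:circuit}
Given nonnegative integers $u_1,\ldots,u_m$ and an integer $T$ in binary, one can construct in polynomial time a circuit of AND gates, OR gates and constants that decides whether $\sum_e u_ey_e\ge T$ for $y\in\{0,1\}^m$.
\end{proposition}

\begin{proof}
Let $\sigma_p=\sum_e\lfloor u_e/2^p\rfloor y_e$, and let $\kappa_p$ count the indices $e$ for which $y_e=1$ and bit $p$ of $u_e$ is~1. Then $\sigma_p=2\sigma_{p+1}+\kappa_p$, and so for every integer $\tau$,
$$[\sigma_p\ge\tau]=\bigvee_{t=0}^m\Big([\kappa_p\ge t]\wedge\big[\sigma_{p+1}\ge\lceil(\tau-t)/2\rceil\big]\Big).$$
Start from $[\sigma_0\ge T]$. By induction, the thresholds needed for $\sigma_p$ lie between $T/2^p-m$ and $T/2^p+1$, so there are at most $m+2$ of them. Once $2^p>\max_e u_e$ we have $\sigma_p=0$, and the predicates are constants. The predicates $[\kappa_p\ge t]$ have monotone circuits of size $O(m^2)$, which scan the inputs one at a time.
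\end{proof}

The levels range over exponentially many values, so raising them one unit at a time is too slow. Instead we use the fact that if all requirements rise by at most $d$, then the least levels rise by at most $d$. (This is the familiar link between monotonicity, invariance under shifts and nonexpansiveness~\cite{CT80}.) It lets us halve the uncertainty about all levels in every round.

\begin{proposition}
\label{pro:compute}
If values and entitlements are integers given in binary, then the outputs of $\RE$ and $\RP$ can be computed in polynomial time with an oracle for mean payoff games.
\end{proposition}

\begin{proof}
{\em Parameters.} Let the integer $V\ge2$ bound all $b_i$ and all $v_i(\items)$, and let $Q=V^{2n+1}$. In every ratio $\rho_0\varepsilon^k$, the number $\rho_0$ is a quotient of two positive integers, each at most $Q$. Hence $\varepsilon=1/(2Q)$ satisfies conditions~1 and~2, and $|\ln\rho|\ge1/(2Q)$ whenever $\rho\ne1$. Give the $t$-th edge the perturbation $32n\cdot5^t$, and let $K=10\Pi Q$. These parameters are valid and have polynomial length.

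Let $\ell(z)$ be the output of a fixed polynomial time routine that approximates $K\ln z$ by an integer, with error at most~1. By the size of $K$, the function $\ell$ is strictly increasing on $\{\varepsilon v_i(\items),1,2,\ldots,V\}$.

\medskip\noindent
{\em Rounds.} Let $a^*$ be the least sufficient vector. We maintain an integer vector $h$ and an integer $k\ge0$ with
\begin{equation}
\label{eq:invariant}
a^*_i\le h_i<a^*_i+2^k\qquad\text{for all } i.
\end{equation}
By Proposition~\ref{pro:least}, we can start with $h_i=r_i(\emptyset)$ and polynomially bounded $k$. When $k=0$ we have $h=a^*$, and we output the bundles $D_i(h)$.

Suppose that $k\ge1$, and let $\Theta_i=\{h_i-2^{k-1},h_i\}$. Call $a\in\mathbb{Z}^n$ {\em coarsely sufficient} if for every agent $i$,
\begin{equation}
\label{eq:coarse}
a_i\ge\theta\ge r_i(D_i(a))\qquad\text{for some }\theta\in\Theta_i .
\end{equation}
Such a vector is sufficient, and hence is at least $a^*$. On the other hand, by~\eqref{eq:invariant} the interval $[a^*_i,\,a^*_i+2^{k-1}-1]$ contains a member of $\Theta_i$. So adding $2^{k-1}-1$ to all coordinates of $a^*$, which changes no bundle, gives a coarsely sufficient vector.

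Let $h'_i$ be the minimum of $a_i$ over all coarsely sufficient vectors. We have shown that $h'$ satisfies~\eqref{eq:invariant} with $k-1$ in place of $k$. We find $h'_i$ by binary search, using tests of the following form: is there a coarsely sufficient vector with $a_i\le t$?

\medskip\noindent
{\em Tests.} Introduce a variable $a_0$ that stands for~0. An {\em atom} of agent $i$ is an inequality $a_i\ge a_j+c$, with $j\in\{0\}\cup\agents$ and $c$ an integer. The condition $a_i\ge\theta$ is an atom. For a good $e$ in which $i$ is interested, the condition $e\in D_i(a)$ is a conjunction of atoms.

By monotonicity of $\ell$, binary search finds an integer $T$ for which the condition $r_i(S)\le\theta$ takes the following form. For $\RE$ it is $v_i(S)\ge T$. For $\RP$ it is the disjunction over $e$ of the conditions $v_i(S\setminus\{e\})\ge T-v_i(e)$. Hence, by Proposition~\ref{pro:circuit}, condition~\eqref{eq:coarse} is computed by a monotone circuit of polynomial size, whose inputs are atoms of agent $i$. The condition fails when $a_i$ is very low and holds for some $a$, so the circuit is not constant. We may therefore eliminate its constants, and assume that every gate has two inputs.

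Introduce a variable $z$ for every node of this circuit, with the following constraints.
\begin{itemize}
\item For an atom $a_i\ge a_j+c$, require $z\ge a_j+c$.
\item For an AND of nodes with variables $z',z''$, require $z\ge z'$ and $z\ge z''$.
\item For an OR of such nodes, require $z\ge\min(z',z'')$.
\item For the output node, require also $a_i\ge z$.
\end{itemize}
Fix $a$. By induction over the circuit, a node is true if and only if $a_i$ is at least the smallest value that the first three kinds of constraints permit for its variable. So the constraints can be met if and only if~\eqref{eq:coarse} holds for agent $i$.

Take these constraints for all agents, and add $a_0\ge a_i-t$ for the agent being tested. Adding the same integer to all variables preserves solutions, so we may assume that $a_0=0$. Thus the test is an instance of the max-atom problem of polynomial size, and the oracle decides it. The total number of tests is polynomial.
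\end{proof}

\end{document}
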